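# A short proof that $C^0$ limits of automorphisms of parabolic geometries are $C^\infty$ limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frances and Melnick proved that a locally uniformly convergent sequence of local automorphisms of a parabolic geometry converges in $C^\infty$, even when the limit is degenerate. Their proof is an induction on the real rank with a case analysis of root systems. We give a short proof that treats all parabolic geometries at once. It rests on one explicit curve in the flag manifold, which stays in the big cell because a certain determinant is a sum of squares.

## 1. Introduction

Let $G$ be a Lie group with real semisimple Lie algebra $\mathfrak g$, and let $P$ be a closed subgroup whose Lie algebra $\mathfrak p$ is parabolic. A *parabolic geometry* on a manifold $M$ is a smooth principal $P$-bundle $\pi:\widehat M\to M$ with a Cartan connection $\omega$. Thus $\omega$ is a $\mathfrak g$-valued one-form that is an isomorphism on each tangent space, satisfies $R_p^*\omega=\operatorname{Ad}(p)^{-1}\omega$ for $p\in P$, and takes the value $X$ on the fundamental field of $X\in\mathfrak p$. We make no assumption on the curvature.

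An *automorphic immersion* is a map $f:U\to M$, with $U\subset M$ open, that is covered by a smooth $P$-equivariant map $\hat f:\pi^{-1}(U)\to\widehat M$ with $\hat f^*\omega=\omega$. Those that are diffeomorphisms of $M$ form the group $\operatorname{Aut}(M)$.

A sequence $f_k:U\to M$ is *equicontinuous at* $x\in U$ if there is $y\in M$ such that $f_k(x_k)\to y$ whenever $x_k\to x$. This property passes to subsequences.

We prove the following results, which are Theorems 1.1, 2.2 and 1.2 of Frances and Melnick [FM]. The first is their main theorem.

**Theorem 1.** *If automorphic immersions $f_k:U\to M$ converge uniformly on compact sets to a map $h$, then $h$ is smooth and $f_k\to h$ in the $C^\infty$ topology.*

**Theorem 2.** *If a sequence of automorphic immersions $f_k:U\to M$ is equicontinuous at a point $x$, then a subsequence converges in $C^\infty$ on a neighbourhood of $x$.*

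For the third result only, we use the usual conventions that $M$ and $G/P$ are connected and that $G$ acts faithfully on $G/P$.

**Theorem 3.** *In the compact-open topology, $\operatorname{Aut}(M)$ is a Lie transformation group and is closed in $\operatorname{Homeo}(M)$.*

### Previous work

The analogues of Theorem 3 for Riemannian metrics and affine connections are due to Myers–Steenrod [MS] and Nomizu [N]. Smoothness of limits was proved by Ferrand [Fe] for Riemannian conformal structures, by Schoen [Sc] for strictly pseudoconvex CR structures, and by Frances [F2] for pseudo-Riemannian conformal structures.

To my knowledge, the only proof of Theorems 1 and 2 in general is that of [FM]. It attaches to $(f_k)$ a *holonomy sequence* in $P$ and shows that its unipotent part is bounded. This is done by induction on the real rank, starting from the rank-one results of [F1]. The inductive step uses three kinds of perturbation of holonomy sequences, restriction to parabolic subvarieties, and separate arguments for the simply laced root systems and for $B_r$, $BC_r$, $C_r$, $F_4$ and $G_2$.

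Erickson [E] recently extended Theorem 3 to all effective Cartan geometries for which $\operatorname{Ad}(P)$ is closed in $\operatorname{GL}(\mathfrak g)$, and showed that this condition is necessary. He bounds the number of zeros of solutions of linear differential equations and deduces length bounds for exponential paths in charts. He then transfers equicontinuity from $M$ to $G/P$, using Arzelà–Ascoli and a continuity theorem for developments. His last step uses the inverses $f_k^{-1}$, and he does not treat the possibly degenerate limits of Theorems 1 and 2.

### What is new

The theorems are known, and the contribution is their proof. The new steps are Lemma 5 and Proposition 6, which bound the unipotent part directly and replace Sections 4–6 of [FM]. There is no induction, no case analysis and no perturbation of holonomy sequences. The zero counting and length estimates of [E] are also unnecessary, because the curves we use converge in $C^1$ by construction. Unlike [E], we treat only parabolic geometries.

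The idea is visible on $\mathbb{RP}^1$. The map $z\mapsto\lambda_k z/(1+kz)$ sends the short interval $(-1/k,0]$ onto a whole half-line, however small $\lambda_k\neq0$ is, and this rules out equicontinuity. Lemma 5 supplies a substitute for the half-line in every flag manifold.

Several ideas come from elsewhere. Holonomy sequences, the use of short curves with long images, and the final passage to normal coordinates are from [F1, FM]. Lemma 4 is a form of [FM0, Proposition 4.3]. We reprove what we need. Related curves, built from $\mathfrak{sl}_2$-triples, appear in [ČM]. Our rescaling is in the spirit of Zalcman's lemma [Z]. The positivity in Lemma 5 is the mechanism behind the boundedness of scaled projections in linear algebra [St, BT].

## 2. Standard background

### The model

A dot denotes the adjoint action of $G$ on $\mathfrak g$, on its subspaces, and on its exterior powers. We use three textbook facts; see [ČS, §§3.1–3.2], in particular Theorem 3.1.3 there for (b), and [Kn, Chapters VI–VII].

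**(a) Grading.** There is a Lie algebra grading $\mathfrak g=\bigoplus_{j\in\mathbb Z}\mathfrak g_j$ with $\mathfrak p=\bigoplus_{j\ge0}\mathfrak g_j$, where $\mathfrak g_j$ is the $j$-eigenspace of $\operatorname{ad}E$ for the grading element $E\in\mathfrak g_0$. There is a Cartan involution $\theta$ with $\theta\mathfrak g_j=\mathfrak g_{-j}$. Put
$$\mathfrak g_-=\bigoplus_{j<0}\mathfrak g_j,\qquad \mathfrak g_+=\bigoplus_{j>0}\mathfrak g_j,\qquad \langle X,Y\rangle=-B(X,\theta Y),$$
where $B$ is the Killing form. For this inner product the $\mathfrak g_j$ are mutually orthogonal, and the transpose of $\operatorname{ad}X$ is $-\operatorname{ad}\theta X$.

For $s>0$, the *dilation* $\delta_s=\exp(-(\log s)E)\in P$ acts on $\mathfrak g_j$ by $s^{-j}$. For $X\in\mathfrak g_-$, the vector $\delta_s\cdot X$ is a polynomial in $s$ without constant term, and we set $\delta_0\cdot X=0$.

**(b) Levi decomposition.** Every element of $P$ can be written $ge^Z$, where $Z\in\mathfrak g_+$ and $g\in P$ preserves each $\mathfrak g_j$. Also, $\mathfrak p$ is its own normalizer in $\mathfrak g$, so $P$ is an open subgroup of $N_G(\mathfrak p)$.

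**(c) Big cell.** The orbit $F$ of $\mathfrak p$ under the identity component of $G$ is a compact submanifold of the Grassmannian of $\mathfrak g$. The map $X\mapsto e^X\cdot\mathfrak p$ is a diffeomorphism from $\mathfrak g_-$ onto the open set
$$C=\{\mathfrak q\in F:\ \mathfrak q\cap\mathfrak g_-=0\}.$$
(Indeed, this map takes values in $C$, is a local diffeomorphism at $0$, and commutes with the dilations. As $s\to0$, these contract $\mathfrak g_-$ to $0$. They also contract $C$ to $\mathfrak p$, since each element of $C$ is the graph of a linear map $\mathfrak p\to\mathfrak g_-$.)

### Transferring curves to $M$

Let $\omega_G$ be the left-invariant Maurer–Cartan form of $G$. For $\hat z\in\widehat M$ and a smooth path $a:[0,1]\to G$, let $\hat z*a$ be the maximal solution $\alpha$ of the ordinary differential equation
$$\omega(\alpha')=\omega_G(a'),\qquad \alpha(0)=\hat z .$$
Through $\omega$ and $\omega_G$, the inner product on $\mathfrak g$ defines Riemannian metrics on $\widehat M$ and $G$, for which $\hat z*a$ and $a$ have the same speed. We need two elementary properties.

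**(d)** If the lengths of paths $a_k$ tend to $0$, then $\hat z*a_k$ is defined on $[0,1]$ for large $k$ and tends uniformly to $\hat z$. This is because it is too short to leave a small compact ball about $\hat z$.

**(e)** If $\hat z_k\to\hat z$ and $b_k\to b$ in $C^1$, then $\hat z_k*b_k\to\hat z*b$ on some interval $[0,\varepsilon]$ with $\varepsilon>0$. This is continuous dependence for ordinary differential equations.

**Lemma 4.** *Let $f:U\to M$ be an automorphic immersion with $\hat f(\hat x)=\hat y\,p$, where $p\in P$. Let $a,b:[0,1]\to G$ be smooth paths starting at the identity, with $p\,a(t)\cdot\mathfrak p=b(t)\cdot\mathfrak p$ for all $t$. If $\hat x*a$ is defined on $[0,1]$ and lies over $U$, then $\hat y*b$ is defined on $[0,1]$, and*
$$f\circ\pi\circ(\hat x*a)=\pi\circ(\hat y*b).$$

*Proof.* The path $q=a^{-1}p^{-1}b$ lies in $N_G(\mathfrak p)$ and starts at $p^{-1}$, so it lies in $P$ by (b). Put $\beta=\hat f(\hat x*a)\,q$. Then $\beta(0)=\hat y$. The axioms of a Cartan connection and $\hat f^*\omega=\omega$ give
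$$\omega(\beta')=q^{-1}\cdot\omega_G(a')+\omega_G(q')=\omega_G\big((aq)'\big)=\omega_G(b'),$$
since $aq=p^{-1}b$. Hence $\beta=\hat y*b$. Now project to $M$. ∎

## 3. The curve

We regard $[0,\infty]$ as a compact smooth interval, with coordinate $1/s$ at infinity.

**Lemma 5.** *Let $W\in\mathfrak g_+$. The curve*
$$\gamma(s)=\exp(\delta_s\cdot\theta W)\cdot\mathfrak p,\qquad 0\le s<\infty,$$
*extends to a smooth map $\gamma:[0,\infty]\to F$, and $e^{-W}\cdot\gamma(s)\in C$ for every $s\in[0,\infty]$.*

*Proof.* Let $d=\dim\mathfrak p$, and give $\Lambda^d\mathfrak g$ the induced inner product. Represent each $d$-plane $\mathfrak q$ by a generator $w$ of the line $\Lambda^d\mathfrak q$, and let $u$ represent $\mathfrak p$. Up to a nonzero factor, $\langle w,u\rangle$ is the determinant of the orthogonal projection $\mathfrak q\to\mathfrak p$. Since $\mathfrak p^\perp=\mathfrak g_-$, a plane $\mathfrak q\in F$ lies in $C$ exactly when $\langle w,u\rangle\neq0$.

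The dilations act on $\Lambda^d\mathfrak g$ by integer powers of $s$ on mutually orthogonal subspaces. Decompose accordingly:
$$e^{\theta W}\cdot u=\sum_{j\le m}v_j,\qquad \delta_s\cdot v_j=s^jv_j,\qquad v_m\ne0 .$$
For $0<s<\infty$, the plane $\gamma(s)=\delta_se^{\theta W}\cdot\mathfrak p$ is represented by
$$w(s)=\sum_{j\le m}s^{\,j-m}v_j .$$
This is a polynomial in $1/s$ with $w(\infty)=v_m\neq0$. As $F$ is a closed submanifold of $\mathbb P(\Lambda^d\mathfrak g)$, the curve $\gamma$ extends smoothly to $s=\infty$.

By (a), the transpose of the action of $e^{-W}$ is the action of $e^{\theta W}$. So for $0<s\le\infty$,
$$\langle e^{-W}\cdot w(s),\,u\rangle=\langle w(s),\,e^{\theta W}\cdot u\rangle=\sum_{j\le m}s^{\,j-m}|v_j|^2\ \ge\ |v_m|^2>0 .$$
Finally, $e^{-W}\cdot\gamma(0)=\mathfrak p\in C$. ∎

## 4. Proof of Theorem 2

Let $(f_k)$ be equicontinuous at $x$, and let $y=\lim f_k(x)$. Fix $\hat x$ over $x$ and $\hat y$ over $y$, and choose $\hat y_k$ over $f_k(x)$ with $\hat y_k\to\hat y$. By (b) we can write
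$$\hat f_k(\hat x)=\hat y_k\,p_k,\qquad p_k=g_ke^{Z_k},\tag{1}$$
where $Z_k\in\mathfrak g_+$ and $g_k\in P$ preserves the grading.

**Proposition 6.** *The sequence $(Z_k)$ is bounded.*

*Proof.* Suppose not. We pass to subsequences freely, and assume $|Z_k|\to\infty$. Choose $r_k>0$ so that $W_k=\delta_{r_k}^{-1}\cdot Z_k$ has norm $1$. Then $r_k\to0$, and
$$p_k=g_k\,\delta_{r_k}\,e^{W_k}\,\delta_{r_k}^{-1}.$$
We may assume $W_k\to W\ne0$. Let $\gamma$ be the curve that Lemma 5 attaches to the limit $W$.

*Step 1: short curves.* The set $C$ is open and $[0,\infty]$ is compact. So by Lemma 5, $e^{-W_k}\cdot\gamma$ lies in $C$ for large $k$. By (c),
$$e^{-W_k}\cdot\gamma(s)=e^{X_k(s)}\cdot\mathfrak p$$
for smooth curves $X_k:[0,\infty]\to\mathfrak g_-$ with $X_k(0)=0$. These converge in $C^1$, because $W_k\to W$. The restriction of $\operatorname{Ad}(\delta_{r_k})$ to $\mathfrak g_-$ tends to $0$. Hence the curves
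$$c_k(s)=\exp\big(\delta_{r_k}\cdot X_k(s)\big),\qquad s\in[0,\infty],$$
converge in $C^1$ to a constant curve. In particular, their lengths tend to $0$.

*Step 2: their images do not shrink.* The elements $g_k$ and $\delta_{r_k}$ preserve $\mathfrak p$, and their actions on $\mathfrak g$ commute with that of $\delta_s$. So for $0\le s<\infty$,
$$p_kc_k(s)\cdot\mathfrak p=g_k\delta_{r_k}e^{W_k}e^{X_k(s)}\cdot\mathfrak p=g_k\delta_{r_k}\cdot\gamma(s)=\exp(\delta_s\cdot V_k)\cdot\mathfrak p,$$
where $V_k=g_k\delta_{r_k}\cdot\theta W$ is a nonzero element of $\mathfrak g_-$. Choose $s_k>0$ so that $Y_k=\delta_{s_k}\cdot V_k$ has norm $1$. We may assume $Y_k\to Y\neq0$. For $t\in[0,1]$ put
$$a_k(t)=c_k(s_kt),\qquad b_k(t)=\exp(\delta_t\cdot Y_k),\qquad b(t)=\exp(\delta_t\cdot Y).$$
These paths start at the identity, and $p_ka_k(t)\cdot\mathfrak p=b_k(t)\cdot\mathfrak p$. The length of $a_k$ tends to $0$, while $b_k\to b$ in $C^1$.

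*Step 3: the contradiction.* By (d), $\alpha_k=\hat x*a_k$ is defined on $[0,1]$ for large $k$ and tends uniformly to $\hat x$. Lemma 4 gives
$$f_k\big(\pi(\alpha_k(t))\big)=\pi\big((\hat y_k*b_k)(t)\big).$$
The left side tends to $y$, by equicontinuity. By (e), for $t$ in some interval $[0,\varepsilon]$ the right side tends to $\pi(\beta(t))$, where $\beta=\hat y*b$.

So on $[0,\varepsilon]$ the curve $\beta$ stays in the fibre over $y$, and $\omega_G(b')=\omega(\beta')\in\mathfrak p$. But also $\omega_G(b')\in\mathfrak g_-$, since $b$ lies in the subgroup $\exp\mathfrak g_-$. Thus $b$ is constant on $[0,\varepsilon]$. This contradicts $Y\neq0$. ∎

The rest of the proof follows [FM, §3.1]. For $X\in\mathfrak g_-$, let $\Phi_{\hat z}(X)\in M$ be the projection of the endpoint of $\hat z*a$, where $a(t)=e^{tX}$. The map $(\hat z,X)\mapsto\Phi_{\hat z}(X)$ is defined and smooth on an open neighbourhood of $\widehat M\times\{0\}$. Since $\mathfrak g=\mathfrak g_-\oplus\mathfrak p$, each $\Phi_{\hat z}$ is a local diffeomorphism at $0$, with $\Phi_{\hat z}(0)=\pi(\hat z)$.

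By Proposition 6 we may pass to a subsequence along which $Z_k$ converges. Then $\hat x_k=\hat x\,e^{-Z_k}$ converges to a point $\hat x_\infty$ over $x$, and (1) becomes $\hat f_k(\hat x_k)=\hat y_kg_k$. Let $L_k=\operatorname{Ad}(g_k)|_{\mathfrak g_-}$. As $g_ke^{tX}\cdot\mathfrak p=e^{tL_kX}\cdot\mathfrak p$, Lemma 4 gives
$$f_k\big(\Phi_{\hat x_k}(X)\big)=\Phi_{\hat y_k}(L_kX)\tag{2}$$
for all $X$ in a neighbourhood of $0$ that does not depend on $k$.

The sequence $(L_k)$ is bounded. To see this, take $\rho>0$ such that $\Phi_{\hat y}$ is defined and injective on the closed ball of radius $\rho$. If $(L_k)$ were unbounded, then along a subsequence there would be $\xi_k\to0$ with $L_k\xi_k\to\eta$ and $|\eta|=\rho$. Equation (2) and equicontinuity would give $\Phi_{\hat y}(\eta)=y=\Phi_{\hat y}(0)$, contradicting injectivity.

Pass to a subsequence with $L_k\to L\in\operatorname{End}(\mathfrak g_-)$. By the inverse function theorem with parameters, the local inverse $\Phi_{\hat z}^{-1}(v)$ is smooth in $(\hat z,v)$ near $(\hat x_\infty,x)$. So (2) shows that, on a fixed neighbourhood of $x$,
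$$f_k=\Phi_{\hat y_k}\circ L_k\circ\Phi_{\hat x_k}^{-1}\ \longrightarrow\ \Phi_{\hat y}\circ L\circ\Phi_{\hat x_\infty}^{-1}\qquad\text{in }C^\infty.\tag{3}$$
This proves Theorem 2. ∎

## 5. Proofs of Theorems 1 and 3

**Proof of Theorem 1.** The sequence is equicontinuous at every point of $U$, so $h$ is smooth by Theorem 2.

Suppose that the convergence is not $C^\infty$. Then there are an order $m$, a subsequence, and points $x_k\to x$ in $U$ such that the $m$-jets of $f_k$ at $x_k$ stay outside a fixed neighbourhood of the $m$-jet of $h$ at $x$. By Theorem 2, a further subsequence converges in $C^\infty$ near $x$, necessarily to $h$. This is a contradiction. ∎

**Proof of Theorem 3.** Like [FM] and [E], we start from the classical Lie group structure, due to Kobayashi ([Ko, Theorem I.3.2]; see also [E, §2.1]). Each automorphism has a unique lift, and $\operatorname{Aut}(M)$ is a Lie group acting smoothly on $\widehat M$ and $M$, for which each orbit map $f\mapsto\hat f(\hat x)$ is a closed embedding. Call its topology the *Lie topology*. Convergence in it implies compact-open convergence on $M$.

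Let $f_k\in\operatorname{Aut}(M)$ converge to $h\in\operatorname{Homeo}(M)$ in the compact-open topology. Fix $x\in M$, and pass to a subsequence as in Section 4, so that $Z_k$ converges, $L_k\to L$, and (3) holds. Since $h$ is injective, $L$ is invertible. We show that $g_k$ converges in $P$.

The Killing form makes $\mathfrak g_+$ dual to $\mathfrak g_-$. So $\operatorname{Ad}(g_k)$ and its inverse converge on $\mathfrak g_-$ and on $\mathfrak g_+$, and hence on the subalgebra they generate. That subalgebra is normalized by $\mathfrak g_0$, so it is an ideal. Its Killing orthogonal is an ideal contained in $\mathfrak g_0\subset\mathfrak p$, which is zero because $G$ acts faithfully on the connected space $G/P$. Therefore $\operatorname{Ad}(g_k)$ converges in the group $A$ of automorphisms of $\mathfrak g$ that preserve $\mathfrak p$.

The homomorphism $\operatorname{Ad}:P\to A$ is injective, since an element of its kernel commutes with the identity component of $G$ and so acts trivially on $G/P$. It induces an isomorphism of Lie algebras, because all derivations of $\mathfrak g$ are inner and $\mathfrak p$ is its own normalizer. It is therefore a Lie group isomorphism onto an open, hence closed, subgroup of $A$. So $g_k$ converges in $P$.

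By (1), $\hat f_k(\hat x)$ converges. Hence our subsequence converges in the Lie topology to an automorphism, which must be $h$. The same argument applies to any subsequence of the original sequence, so the whole sequence converges to $h$ in the Lie topology. Both topologies are metrizable. It follows that $\operatorname{Aut}(M)$ is closed in $\operatorname{Homeo}(M)$ and that its Lie and compact-open topologies agree. ∎
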